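\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Gh{{\widehat G}}
\def\HS{{\mathtt{HS}}}
\def\X{{\mathbf X}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Gevrey functions for H\"ormander systems]{Gevrey functions and ultradistributions for H\"ormander systems on compact Lie groups and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasgupta and Ruzhansky described, through Fourier coefficients, the Gevrey spaces defined by a basis of the Lie algebra of a compact Lie group. We obtain such a description for every system that merely generates the Lie algebra. It covers all orders $s>0$, general weight sequences, and the dual spaces. It follows from a two-sided estimate for derivatives of order $k$, with constants $C^k$, valid for all analytic volume preserving H\"ormander systems on compact manifolds. For a system of step $r$ and $s\ge1$, we deduce that the optimal ordinary Gevrey order is $1+r(s-1)$, and that the sub-Laplacian alone characterises the space only when it is elliptic.
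\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, and let $\X=\{X_1,\dots,X_m\}$ be left-invariant vector fields. Consider the functions $\phi$ such that
\begin{equation}\label{E:intro}
\|X_{i_1}\cdots X_{i_k}\phi\|_{L^\infty}\le CA^k(k!)^s
\end{equation}
for all products of these fields. When $\X$ is a basis of the Lie algebra, Dasgupta and Ruzhansky \cite{DR1} proved that \eqref{E:intro} is equivalent to $\|\widehat\phi(\xi)\|_\HS\le Ke^{-B\langle\xi\rangle^{1/s}}$, and they described the dual space. Related results on Gevrey vectors go back to \cite{GW}. The characterisation has since been extended to Komatsu classes on compact manifolds \cite{DR2} and spheres \cite{VV}, and to vector-valued classes given by weight functions \cite{DHV}; see also \cite{FS}. These characterisations all rest on an elliptic operator.

Our purpose is to remove ellipticity: we only assume that $\X$ generates the Lie algebra. The resulting spaces were studied by Fischer, Ruzhansky and Taranto \cite{FRT}. They asked in which settings \eqref{E:intro} can be tested on powers of the sub-Laplacian $L=-\sum X_i^2$, and how these spaces are related to the usual Gevrey spaces. We answer both questions for analytic volume preserving systems on compact manifolds. It always suffices to test the pure powers $X_i^k$. Powers of $L$ suffice only in the elliptic case. In general one uses a sum of squares for each bracket length $j$, with its own Gevrey order $1+j(s-1)$. This contradicts the statement in \cite{FRT} that $L$ suffices on ${\rm SU}(2)$, so we also check that case by hand in Remark \ref{R:su2}.

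For $s=1$, the local analyticity of functions satisfying \eqref{E:intro}, or its version with pure powers, is due to Damlakhi, Helffer and Mattera \cite{DH,HM}. As far as we recall, the index $1+r(s-1)$ also occurs in that literature for nilpotent systems of step $r$, and we claim no priority for the index itself. Gevrey vectors of order $s$ for $L$ are known to have ordinary Gevrey order $rs$, see \cite{De,Ta}. For a fixed order $k$ and with unspecified constants, estimates like ours belong to the theory of maximal hypoellipticity \cite{RS,HN}. The point here is their dependence on $k$.

Several ideas in the proofs are borrowed. Smoothing along flows comes from H\"ormander \cite{Ho}. Rescaled brackets and compositions of flows are used as in \cite{NSW,CNSW,St}, and such compositions were applied to the equations $X_i^kf=0$ in \cite{AL}. Our cut-off functions are modifications of those of Ehrenpreis, and Lemma \ref{L:ell} is a uniform version of the estimates of Nelson \cite{Ne}.

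Section \ref{S:res} contains the notation and the statements. The main estimate is proved in Sections \ref{S:flow}--\ref{S:est} and applied in Sections \ref{S:G}--\ref{S:sharp}. The letters $C,c$ stand for positive constants which may vary from line to line. They never depend on orders of differentiation, on the scale $\delta$, or on the representation $\xi$.

\section{Results}\label{S:res}

Let $\Omega$ be a real-analytic manifold without boundary, and let $\X=\{X_1,\dots,X_m\}$ be real vector fields on $\Omega$ with analytic coefficients. Let $V_j$ be the real linear span of their brackets of length at most $j$. We assume that $V_r$ spans every tangent space for some $r$, and we take the least such $r$, called the step. We write $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$.

For each $j\le r$ we fix a finite family $\mathcal Y_j$ spanning $V_j$, and put
$$L_j=-\sum_{Y\in\mathcal Y_j}Y^2 .$$
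The members of $\mathcal Y_j$ are called letters of weight $j$. A product $Y_J$ of letters has length $|J|$ and weight $w(J)$, the sum of the weights of its factors. The empty product is allowed. One may take $L_1=L$, and $L_r$ is always elliptic.

By the \emph{compact setting} we mean that $\Omega$ is compact and the $X_i$ preserve a smooth positive density. Then $\|\cdot\|$ is the $L^2$-norm, the letters are skew-adjoint, and functions of $L_j$ refer to its Friedrichs extension.

The main example is a compact connected Lie group $G$ with left-invariant $X_i$. As in \cite{DR1}, for $[\xi]\in\Gh$ of dimension $d_\xi$ we put $\widehat\phi(\xi)=\int_G\phi(x)\xi(x)^*dx$. A left-invariant operator $P$ has a symbol $\sigma_P(\xi)$, with $\widehat{P\phi}(\xi)=\sigma_P(\xi)\widehat\phi(\xi)$. The symbol of the Laplace--Beltrami operator $\mathcal L_G$ is the scalar $-|\xi|^2$, and $\langle\xi\rangle^2=1+|\xi|^2$. We use the convention $0^0=1$.

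\begin{defi}
Let $\Omega$ be compact. Let $\M=(M_k)_{k\ge0}$ be positive numbers with $M_k^{1/k}\to\infty$ and $M_{k+1}\le H^{k+1}M_k$ for some $H\ge1$. For $\phi\in C^\infty(\Omega)$ put
$$\|\phi\|_A=\sup_I\frac{\|X_I\phi\|_{L^\infty}}{A^{|I|}M_{|I|}} .$$
The Roumieu class $\gamma_{\M,\X}(\Omega)$ is defined by $\|\phi\|_A<\infty$ for some $A>0$, and the Beurling class $\gamma_{(\M),\X}(\Omega)$ by $\|\phi\|_A<\infty$ for all $A>0$. They carry the inductive and the projective topology, respectively. For $M_k=(k!)^s$ we write $\gamma_{s,\X}$ and $\gamma_{(s),\X}$.
\end{defi}

The usual Gevrey--Roumieu class is denoted by $\gamma_s$. Throughout,
$$s_j=\max\{s,\,1+j(s-1)\}.$$

\begin{thm}\label{T:G}
Let $0<s<\infty$.\\
{\bf (R)} For $\phi\in L^2(G)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\phi\in\gamma_{s,\X}(G)$;
\item[(ii)] for some $B>0$ we have
$$\sup_{[\xi]\in\Gh}\ \max_{1\le i\le m}\big\|e^{B|\sigma_{X_i}(\xi)|^{1/s}}\widehat\phi(\xi)\big\|_\HS<\infty;$$
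\item[(iii)] for some $B>0$ we have
$$\sup_{[\xi]\in\Gh}\ \max_{1\le j\le r}\big\|e^{B\sigma_{L_j}(\xi)^{1/(2s_j)}}\widehat\phi(\xi)\big\|_\HS<\infty.$$
\end{itemize}
{\bf (B)} The same holds for $\gamma_{(s),\X}(G)$, with ``every $B>0$'' in {\rm(ii)} and {\rm(iii)}.
\end{thm}

For $r=1$ and $L_1=-\mathcal L_G$, the equivalence of (i) and (iii) is the main theorem of \cite{DR1}. For $s\le1$ and any $r$, condition (iii) reduces to its case $j=r$, so that $\gamma_{s,\X}(G)=\gamma_s(G)$.

The next two results require neither moderate growth, nor logarithmic convexity, nor a comparison of $M_k$ with $k!$. Put
$$\Theta(t)=\sup_{k\ge0}\frac{t^k}{M_k},\qquad W_B(\xi)=\Big(\sum_{i=1}^m\Theta\big(B|\sigma_{X_i}(\xi)|\big)^2\Big)^{1/2}.$$

\begin{thm}\label{T:M}
A function $\phi\in L^2(G)$ belongs to $\gamma_{\M,\X}(G)$, respectively to $\gamma_{(\M),\X}(G)$, if and only if $\sup_\xi\|W_B(\xi)\widehat\phi(\xi)\|_\HS<\infty$ for some, respectively every, $B>0$.
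\end{thm}

\begin{thm}\label{T:dual}
The map $v\mapsto\widehat v$, where $\widehat v(\xi)=v(\xi^*)$, identifies the dual of $\gamma_{\M,\X}(G)$, respectively of $\gamma_{(\M),\X}(G)$, with the matrix sequences satisfying $\sup_\xi\|W_B(\xi)^{-1}\widehat v(\xi)\|_\HS<\infty$ for every, respectively some, $B>0$.
\end{thm}

These three theorems pass to a homogeneous space $G/G_0$, with the fields induced by the left action of the $X_i$. The Fourier coefficients are then of class I with respect to $G_0$, and the weights multiply them on the right. Indeed, these fields lift to right-invariant fields, which commute with averaging over $G_0$ on the right. The map $\phi(x)\mapsto\overline{\phi(x^{-1})}$ turns them into left-invariant fields and replaces $\widehat\phi(\xi)$ by $\widehat\phi(\xi)^*$.

Everything above follows from an estimate at each single order. We write $P\asymp_kQ$ if $C^{-k}Q\le P\le C^kQ$, with $C$ independent of $k$ and of the function.

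\begin{thm}\label{T:est}
{\rm (a)} In the compact setting, for all $k\ge1$ and $f\in C^\infty(\Omega)$,
\begin{align*}
k^k\|f\|+\max_{|I|=k}\|X_If\|&\asymp_k k^k\|f\|+\max_i\|X_i^kf\|\\
&\asymp_k k^k\|f\|+\sum_{j=1}^rk^{k(1-1/j)}\|L_j^{k/(2j)}f\|.
\end{align*}
{\rm (b)} If $\Omega=G$ and $f$ is a linear combination of matrix elements of $\xi$, then
$$\max_{|I|=k}\|X_If\|\asymp_k\max_i\|X_i^kf\|\asymp_k\sum_{j=1}^r\min(k,|\xi|)^{k(1-1/j)}\|L_j^{k/(2j)}f\|.$$
Consequently, $\max_{|I|=k}\|X_If\|\le C^k\max_i\|X_i^kf\|$ for all $f\in C^\infty(G)$.
\end{thm}

Let $\gamma_{s,L}(\Omega)$ consist of the smooth $f$ with $e^{BL^{1/(2s)}}f\in L^2$ for some $B>0$, and similarly for $L_j$.

\begin{thm}\label{T:sharp}
In the compact setting, let $s,\sigma\ge1$. Then
\begin{itemize}
\item[(a)] $\gamma_{s,\X}(\Omega)=\bigcap_{j=1}^r\gamma_{s_j,L_j}(\Omega)$;
\item[(b)] $\gamma_{s,\X}(\Omega)\subset\gamma_\sigma(\Omega)$ if and only if $\sigma\ge1+r(s-1)$;
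\item[(c)] $\gamma_{s,\X}(\Omega)=\gamma_{s,L}(\Omega)$ if and only if $r=1$.
\end{itemize}
\end{thm}

Finally, there is a local result which needs neither compactness nor an invariant density.

\begin{thm}\label{T:loc}
For open sets $U'\Subset U\Subset\Omega$ there is $C$ such that, for $f\in C^\infty(\Omega)$ and $w(J)<k$,
$$\sup_{U'}|Y_Jf|\le C^kk^{|J|-k}\Big(k^k\sup_U|f|+\max_i\sup_U|X_i^kf|\Big).$$
In particular, let $s\ge1$ and suppose that locally $|X_i^kf|\le C^{k+1}(k!)^s$ for all $i,k$. Then \eqref{E:intro} holds locally for $f$, and $f$ is Gevrey of order $1+r(s-1)$.
\end{thm}

\section{Smoothing along the flows}\label{S:flow}

We start with a form of the Leibniz rule. Let $D_I$ denote products of vector fields from a given family, and suppose that $|D_I\beta|\le C_0^{|I|+1}|I|!$ for all $I$. For integers $N\ge1$ and $0\le h\le N$ put
$$[c]_h=\max_{|I|\le h}(4C_0N)^{-|I|}\sup|D_Ic|.$$
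Since $\binom hu u!\le N^u$ and $(t+u)!\le2^{t+u}t!\,u!$, for $|I|=t$ we have
\begin{equation}\label{E:leib}
[c\,D_I\beta]_h\le[c]_h\sum_{u=0}^h\binom hu\frac{C_0^{t+u+1}(t+u)!}{(4C_0N)^u}\le2C_0(2C_0)^t\,t!\,[c]_h .
\end{equation}
Note also that if finitely many analytic fields span every tangent space, then any analytic field is a combination of them with analytic coefficients. It suffices to take, at each point, the coefficient vector of least Euclidean norm.

Fix an open set $U\Subset\Omega$, with $U=\Omega$ in the compact setting. We write $e^{tX}g$ for the composition of $g$ with the flow of $X$.

\begin{lemma}\label{L:chow}
There are indices $i_1,\dots,i_\nu$, a compact cube $Q\subset\mathbb R^\nu$ and $\delta_0\in(0,1]$ with the following property. Put
$$E_\tau=e^{\tau_1\delta X_{i_1}}\cdots e^{\tau_\nu\delta X_{i_\nu}} .$$
For every letter $Y$ of weight $j$ there are functions $\eta_a(x,\tau,\delta)$, analytic near $\overline U\times Q\times[0,\delta_0]$, such that on this set, for all smooth $g$,
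$$\delta^jYE_\tau g=\sum_{a=1}^\nu\eta_a\,\partial_{\tau_a}E_\tau g .$$
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the free nilpotent Lie algebra of step $r$ on generators $y_1,\dots,y_m$. Extend the generators to a basis $(y_c)$ consisting of brackets, and let $F_c$ be the corresponding brackets of $\delta X_1,\dots,\delta X_m$. Then
$$[\delta X_i,F_c]=\sum_e\beta_{ic}^e(x,\delta)F_e,$$
where the $\beta_{ic}^e$ are analytic in $x$, polynomial in $\delta$, and equal at $\delta=0$ to the structure constants of $\mathfrak n$. Indeed, if $y_c$ has length less than $r$, the relation in $\mathfrak n$ holds in every Lie algebra. If $y_c$ has length $r$, we express the bracket of length $r+1$ through those of length at most $r$, with analytic coefficients, and a positive power of $\delta$ is left over.

The fields $F_c(t)=e^{t\delta X_i}F_ce^{-t\delta X_i}$ satisfy, at each point, the linear system
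$$F_c'(t)=\sum_e(e^{t\delta X_i}\beta_{ic}^e)\,F_e(t).$$
Hence $F_c(t)=\sum_e\Phi_{ce}F_e$, where the fundamental matrix $\Phi$ is analytic in $(x,t,\delta)$. At $\delta=0$ it is the matrix of $e^{t\ad y_i}$. Now $\partial_{\tau_a}E_\tau$ equals $E_\tau$ multiplied on the left by the conjugate of $\delta X_{i_a}$ by the first $a-1$ factors. Applying the above repeatedly, we get
\begin{equation}\label{E:R}
\partial_{\tau_a}E_\tau g=\sum_cR_{ac}(x,\tau,\delta)\,F_cE_\tau g,
\end{equation}
where $R$ is analytic for bounded $\tau$ and small $|\delta|$, and
\begin{equation}\label{E:R0}
\sum_cR_{ac}(x,\tau,0)\,y_c=e^{\tau_1\ad y_{i_1}}\cdots e^{\tau_{a-1}\ad y_{i_{a-1}}}\,y_{i_a}.
\end{equation}

We can choose the pairs $(i_a,\tau_a)$ so that the vectors \eqref{E:R0} span $\mathfrak n$. To see this, let $\Gamma$ be the group generated by the maps $e^{t\ad y_i}$. The span of all $hy_i$, $h\in\Gamma$, is stable under each $\ad y_i$, so it is $\mathfrak n$. Suppose that some pairs have been chosen, with total product $h_0\in\Gamma$, and that the vectors \eqref{E:R0} do not yet span $\mathfrak n$. Then some $h_0hy_i$ lies outside their span. Appending the factors of $h$, and then the pair $(i,0)$, increases the span. So the process ends.

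By compactness of $\overline U$, the matrix $R$ has rank $\dim\mathfrak n$ for $\tau$ in a small cube around the chosen point and $|\delta|\le\delta_0$. The analytic left inverse $(R^TR)^{-1}R^T$ then solves \eqref{E:R} for $F_cE_\tau g$. Finally, $\delta^jY$ is a combination of the $F_c$ with coefficients polynomial in $\delta$.
\end{proof}

The cube $Q$ need not contain the origin. The next lemma shows that we can still reproduce Taylor polynomials at the origin, at an exponential cost.

\begin{lemma}\label{L:cut}
For every bounded open interval there is $C$ such that, for each $N\ge1$, some smooth $\varphi$ compactly supported in that interval satisfies
$$\int\varphi=1,\qquad\int t^p\varphi(t)\,dt=0\quad(0<p<N),\qquad|\varphi^{(p)}|\le C^NN^p\quad(0\le p\le N).$$
\end{lemma}

\begin{proof}
Convolve a fixed bump function with $N$ normalised indicator functions of intervals of length $c/N$. This gives $\psi$ supported in the middle third of the interval, with $\int\psi=1$ and $|\psi^{(p)}|\le C(CN)^p$ for $p\le N$. For a small fixed $\eps\in(0,1)$ put $\theta_l=1+\eps l/N$, $1\le l\le N$, and
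$$\varphi(t)=\sum_{l=1}^Nc_l\,\theta_l^{-1}\psi(t/\theta_l),\qquad c_l=\prod_{l'\ne l}\frac{\theta_{l'}}{\theta_{l'}-\theta_l}.$$
Lagrange interpolation gives $\sum_lc_l\theta_l^p=0^p$ for $0\le p<N$, which yields the moments. The bounds follow from
$$\sum_l|c_l|\le\sum_l\frac{(2N/\eps)^{N-1}}{(l-1)!\,(N-l)!}=\frac{(4N/\eps)^{N-1}}{(N-1)!}\le C^N.\qedhere$$
\end{proof}

Choose such a function $\varphi_a$ for each side of $Q$. For $0<\delta\le\delta_0$ define
$$S_\delta=\int_QE_\tau\prod_a\varphi_a(\tau_a)\,d\tau=S^1\cdots S^\nu,\qquad S^a=\int e^{t\delta X_{i_a}}\varphi_a(t)\,dt .$$
Fix a Riemannian metric. There is $C_*$ such that all the broken flow lines involved have length less than $C_*\delta$.

\begin{prop}\label{P:S}
For $x\in U$, $|J|\le N$ and $1\le l\le N$ we have
\begin{align}
|Y_JS_\delta g(x)|&\le C^NN^{|J|}\delta^{-w(J)}\int_Q|E_\tau g(x)|\,d\tau,\label{E:bern}\\
|g(x)-S_\delta g(x)|&\le C^N(\delta/N)^l\max_i\sup_{d(x,y)<C_*\delta}|X_i^lg(y)|.\label{E:jack}
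\end{align}
In the compact setting we also have
\begin{equation}\label{E:jack2}
\|g-S_\delta g\|\le C^N\sum_i\big\|\min(1,\delta|X_i|/N)^Ng\big\|.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi(x,\tau)$ vanish for $\tau$ near $\partial Q$. Lemma \ref{L:chow} and integration by parts give
$$\delta^jY\int_Q(E_\tau g)\,\psi\,d\tau=\int_Q(E_\tau g)\,\widetilde Y\psi\,d\tau,\qquad\widetilde Y\psi=\delta^jY\psi-\sum_a\partial_{\tau_a}(\eta_a\psi).$$
The coefficients of $\widetilde Y$ are analytic, uniformly in $\delta$. We use \eqref{E:leib} for the coordinate derivatives in $(x,\tau)$, in finitely many charts, and get $[\widetilde Y\psi]_{h-1}\le CN[\psi]_h$. Since $[\prod_a\varphi_a]_N\le C^N$, iteration proves \eqref{E:bern}.

For the other two bounds we write
$$1-S_\delta=\sum_aS^1\cdots S^{a-1}(1-S^a).$$
The factor $1-S^a$ acts first and involves only one field. This is why only pure powers appear. Taylor's formula of order $l$ along that field, the moment conditions and $1/l!\le e^NN^{-l}$ give \eqref{E:jack}. In the same way, for real $\mu$,
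$$\Big|1-\int e^{it\mu}\varphi_a(t)\,dt\Big|\le C^N\min(1,|\mu|/N)^N,$$
and the spectral theorem gives \eqref{E:jack2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Take $N=3k$ and $\delta_n=\delta_0\rho^{-n}$, where $\rho\ge2$ is chosen below. Let $U_n$ be the $2C_*\delta_n$-neighbourhood of $U'$, with $\delta_0$ so small that $U_0\subset U$. Put $g_0=f$, and on $U_{n+1}$ put
$$u_n=S_{\delta_n}g_n,\qquad g_{n+1}=g_n-u_n .$$
Let $e_n=\sup_{U_n}|g_n|$ and $b=k^{-k}\max_i\sup_U|X_i^kf|$. We have $g_{n+1}=(1-S_{\delta_n})(f-\sum_{i<n}u_i)$. Apply \eqref{E:jack} with $l=k$ to $f$. Apply it with $l=N$ to each $u_i$, and then use \eqref{E:bern}. With $C\ge1$ independent of $\rho$, this gives
$$e_{n+1}\le C^k\rho^{-nk}b+C^k\sum_{i<n}\rho^{-3k(n-i)}e_i .$$
So $\eps_n=\rho^{nk}e_n$ satisfies $\eps_{n+1}\le(C\rho)^kb+C^k\sum_{i<n}\rho^{-k(n-i)}\eps_i$. For $\rho=4C$, induction gives $\eps_n\le e_0+2(C\rho)^kb$. Therefore $f=\sum u_n$ uniformly on $U'$. By \eqref{E:bern},
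$$\sup_{U'}|Y_Ju_n|\le C^kk^{|J|}\rho^{n(w(J)-k)}(e_0+b).$$
Summing over $n$ proves the estimate.

For the last assertion take $k=w(J)+1$. Letters of weight $1$ give \eqref{E:intro}. Letters of weight $r$ give $|Y_Jf|\le C^{|J|+1}(|J|!)^{1+r(s-1)}$. These letters are analytic and span the tangent spaces, so this is the usual Gevrey estimate.
\end{proof}

\section{Iterates of the operators $L_j$}\label{S:L}

In this section and the next we work in the compact setting. For $0<\delta\le1$ let $Z_a$ run through the rescaled letters $\delta^jY$, $Y\in\mathcal Y_j$, and put
$$\Lambda_j=\delta^{2j}L_j,\qquad\Delta=\Delta_\delta=\sum_j\Lambda_j=-\sum_aZ_a^2 .$$
We have $[V_i,V_j]\subset V_{i+j}$, and the letters of weight $r$ span the tangent spaces. Hence $[Z_a,Z_b]=\sum_e\beta_{ab}^eZ_e$, with $|Z_I\beta_{ab}^e|\le C_0^{|I|+1}|I|!$ uniformly in $\delta$.

Define $[c]_h$ using the fields $Z_a$, and let $\lambda\ge4C_0N$. We say that an operator has \emph{type} $(l,h,B)$ if it can be written as
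$$T=\sum_{|J|\le l}c_JZ_J,\qquad\sum_J\lambda^{|J|}[c_J]_h\le B .$$
The constants below do not depend on $\lambda$.

\begin{lemma}\label{L:type}
Let $T$ have type $(l,h,B)$, with $l\le N$ and $2\le h\le N$. Let $\Lambda$ be $\Delta$ or one of the $\Lambda_j$. Then $T\Lambda$ and $\Lambda T$ have type $(l+2,h-2,C\lambda^2B)$, and $[\Lambda,T]$ has type $(l+1,h-2,CN\lambda B)$.
\end{lemma}

\begin{proof}
Clearly $TZ_a$ has type $(l+1,h,\lambda B)$. Since $[Z_ac]_{h-1}\le4C_0N[c]_h$, the operator $Z_aT$ has type $(l+1,h-1,2\lambda B)$.

Next, $[Z_a,cZ_J]$ is the sum of $(Z_ac)Z_J$ and at most $CN$ terms $cZ_{J'}\beta Z_{J''}$, where $|J'|+|J''|=|J|$ and $\beta$ is one of the $\beta_{ab}^e$. Move $\beta$ to the left. There are at most $N^t/t!$ terms in which $t$ derivatives fall on $\beta$. By \eqref{E:leib}, each $cZ_{J'}\beta Z_{J''}$ therefore contributes at most
$$2C_0\lambda^{|J|}[c]_h\sum_{t\ge0}(2C_0N/\lambda)^t\le4C_0\lambda^{|J|}[c]_h .$$
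So $[Z_a,T]$ has type $(l,h-1,CNB)$. It remains to use the identity $[Z_a^2,T]=Z_a[Z_a,T]+[Z_a,T]Z_a$.
\end{proof}

\begin{lemma}\label{L:ell}
There is $C_1\ge1$ such that, for $N=2p\ge2$, $\lambda\ge C_1N$, $|J|\le N$ and smooth $g$,
$$\|Z_Jg\|\le2^p\lambda^{|J|}\max\big(\|g\|,\lambda^{-N}\|\Delta^pg\|\big).$$
\end{lemma}

\begin{proof}
Put $n_l(g)=\lambda^{-l}\max_{|J|=l}\|Z_Jg\|$ and $n_l^*=\max_{i\le l}n_i$. The inequality $\|Z_au\|^2\le\|u\|\|Z_a^2u\|$ gives $n_l^2\le n_{l-1}n_{l+1}$. Hence $n_l^*=\max(n_0,n_l)$.

Let $2\le l\le N$, and let $Z_J=Z_bZ_{J'}$ have length $l-1$. Then
$$\|Z_aZ_Jg\|^2\le(\Delta Z_Jg,Z_Jg)=-(Z_{J'}\Delta g,Z_bZ_Jg)+([\Delta,Z_J]g,Z_Jg).$$
By Lemma \ref{L:type} it follows that
$$n_l(g)^2\le n_{l-2}(\lambda^{-2}\Delta g)\,n_l(g)+\frac{CN}\lambda\,n_l^*(g)^2 .$$
For large $C_1$ we have $CN/\lambda\le1/2$, and therefore
$$n_l^*(g)\le\max\big(\|g\|,\,2n_{l-2}^*(\lambda^{-2}\Delta g)\big).$$
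Iterating, we get $n_N^*(g)\le2^p\max_{i\le p}\lambda^{-2i}\|\Delta^ig\|$. By logarithmic convexity, the maximum is attained at $i=0$ or $i=p$.
\end{proof}

The following proposition separates the operators $L_j$ from one another.

\begin{prop}\label{P:Pi}
Let $q\ge1$ be an integer, $N=4rq$, $\alpha\ge C_1$ and $\lambda=\alpha N$. Let $\Pi_\delta=1_{[0,\lambda^2]}(\Delta)$. Then, for smooth $g$ and $|J|\le N$, we have $\|Z_J\Pi_\delta g\|\le C^q\lambda^{|J|}\|g\|$ and
$$\|g-\Pi_\delta g\|\le C^q\sum_j\big\|\min(1,\Lambda_j/\lambda^2)^qg\big\|+(C/\alpha)^q\|g\|,$$
with $C$ independent of $\alpha$.
\end{prop}

\begin{proof}
Since $\Delta$ is elliptic, $\Pi_\delta g$ is smooth. The first bound follows from Lemma \ref{L:ell}.

Let $p=2rq$, and expand $\Delta^p$ into $r^p$ products of the $\Lambda_j$. In each product, some $\Lambda=\Lambda_j$ occurs at least $2q$ times. We read the product from left to right, and move each occurrence of $\Lambda$ to the left by
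$$\Lambda^uT\Lambda=\Lambda^{u+1}T-\Lambda^u[\Lambda,T].$$
By Lemma \ref{L:type} and induction, the product of the first $i$ factors is a sum of at most $2^i$ terms $\Lambda^uT$, where $T$ has type
$$\big(2(i-u),\ N-2(i-u),\ C^i\alpha^{-t}\lambda^{2(i-u)}\big)$$
and $u+t$ is the number of occurrences of $\Lambda$ so far. For $i=p$, every term has $u\ge q$ or $t\ge q$. Using Lemma \ref{L:type} again for the powers of $\Lambda$, we obtain
$$\Delta^p=\sum_j\Lambda_j^qT_j+T_0,$$
where $T_j$, $\Lambda_j^qT_j$ and $T_0$ have type $(N,0,B)$, with $B$ equal to $C^q\lambda^{N-2q}$, $C^q\lambda^N$ and $(C/\alpha)^q\lambda^N$, respectively.

Put $g'=g-\Pi_\delta g$ and $v=\Delta^{-p}g'$. Then $v$ is smooth and $\|v\|\le\lambda^{-N}\|g'\|$. By Lemma \ref{L:ell},
$$\lambda^{2q}\|T_jv\|+\|\Lambda_j^qT_jv\|\le C^q\|g'\|,\qquad\|T_0v\|\le(C/\alpha)^q\|g'\|.$$
Splitting $g$ at the point $\lambda^2$ of the spectrum of $\Lambda_j$, we deduce that
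$$|(\Lambda_j^qT_jv,g)|\le C^q\|g'\|\,\big\|\min(1,\Lambda_j/\lambda^2)^qg\big\|.$$
The second bound now follows from $\|g'\|^2=(\Delta^pv,g)$.
\end{proof}

\section{Derivatives of order $k$}\label{S:est}

\begin{proof}[Proof of Theorem \ref{T:est}]
{\bf (a)} Let $(D,d)$ run either through the pairs $(|X_i|,1)$, or through the pairs $(L_j^{1/2},j)$. In either case put
$$\mathcal N=\|f\|+\sum_Dk^{-k/d}\|D^{k/d}f\|.$$
Up to a fixed factor, $k^k\mathcal N$ is the second or the third expression in (a). So it suffices to prove, in both cases, that
\begin{equation}\label{E:goal}
\|X_If\|\le C^kk^k\mathcal N\quad(|I|=k),\qquad\|L_j^{k/(2j)}f\|\le C^kk^{k/j}\mathcal N .
\end{equation}

Take $q=3k$, $N=4rq$ and $\chi(t)=\min(1,t)^{2q}$. Let $P_\delta=S_\delta$ in the first case, and $P_\delta=\Pi_\delta$ in the second. By Propositions \ref{P:S} and \ref{P:Pi}, for $\delta\le\delta_0$, $|J|\le N$ and $\alpha\ge C_1$,
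\begin{align}
\|Y_JP_\delta g\|&\le C^k(\alpha N)^{|J|}\delta^{-w(J)}\|g\|,\label{E:B}\\
\|g-P_\delta g\|&\le C^k\sum_D\|\chi(\delta^dD/N)g\|+C^k\alpha^{-q}\|g\|,\label{E:J}
\end{align}
with $C$ independent of $\alpha$. Put $\rho=\alpha^2$, $\delta_n=\delta_0\rho^{-n}$, and
$$g_0=f,\qquad u_n=P_{\delta_n}g_n,\qquad g_{n+1}=g_n-u_n,\qquad e_n=\|g_n\|.$$

We first estimate $e_n$. The operator $D^{2q}$ is a combination of products of $2q$ letters of weight $d$, with coefficients of total size at most $C^q$. So for $i<n$, \eqref{E:B} gives
$$\|\chi(\delta_n^dD/N)u_i\|\le(\delta_n^d/N)^{2q}\|D^{2q}u_i\|\le C^k\alpha^{2q}\rho^{-2q(n-i)}e_i\le C^k\alpha^{-q(n+1-i)}e_i .$$
Put $\eps_n=\rho^{nk}e_n$ and $\omega_n=\rho^{nk}\sum_D\|\chi(\delta_n^dD/N)f\|$. Applying \eqref{E:J} to $g_n=f-\sum_{i<n}u_i$, we get
$$\eps_{n+1}\le(C\rho)^k\omega_n+C^k\sum_{i\le n}\alpha^{-k(n+1-i)}\eps_i ,$$
with $C\ge1$ still independent of $\alpha$. We now fix $\alpha=\max(C_1,4C)$, so that $C^k\sum_{t\ge1}\alpha^{-kt}\le1/2$ for all $k$. Young's inequality, applied to finite segments of the sequence, gives $\|\eps\|_{\ell^2}\le C^k(\|f\|+\|\omega\|_{\ell^2})$.

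For $\mu>0$ let $y=\delta_0(\mu/N)^{1/d}$ and $z_n=\rho^{-n}y$. Then
$$\sum_n\rho^{2nk}\chi(\delta_n^d\mu/N)^2\le y^{2k}\sum_n\min(z_n^{2k},z_n^{-2k})\le4(\mu/k)^{2k/d}.$$
By the spectral theorem $\|\omega\|_{\ell^2}\le2\mathcal N$. Thus $\|\eps\|_{\ell^2}\le C^k\mathcal N$. In particular $f=\sum u_n$ in $L^2$, and by \eqref{E:B},
\begin{equation}\label{E:un}
\|Y_Ju_n\|\le C^kk^{|J|}\rho^{n(w(J)-k)}\eps_n,\qquad|J|\le N .
\end{equation}

It remains to sum the pieces. Let $(T,\kappa)$ be either $(X_I,k^k)$ with $|I|=k$, or $(L_j^{k/(2j)},k^{k/j})$. Then \eqref{E:un} implies
$$\|T^*Tu_i\|\le C^k\kappa^2\rho^{ik}\eps_i .$$
For the second choice we use here $\|L_j^{k/j}u\|\le\|u\|^{1-1/j}\|L_j^ku\|^{1/j}$. Hence, for every $n_0$,
$$\Big\|T\sum_{n\le n_0}u_n\Big\|^2\le2\sum_{i\le n}\|T^*Tu_i\|\,\|u_n\|\le C^k\kappa^2\sum_{i\le n}\rho^{-k(n-i)}\eps_i\eps_n\le C^k\kappa^2\mathcal N^2 .$$
Testing against smooth functions and letting $n_0\to\infty$, we obtain \eqref{E:goal}.

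\smallskip
{\bf (b)} We may assume that $\xi$ is non-trivial and $\|f\|=1$. Since $\mathcal Y_r$ spans the Lie algebra, we have
\begin{equation}\label{E:symb}
|\sigma_{X_i}(\xi)|\le C|\xi|,\qquad\sigma_{L_j}(\xi)\le C|\xi|^2,\qquad\sigma_{L_r}(\xi)\ge c|\xi|^2 .
\end{equation}
Put $b_l=\max_i\|X_i^lf\|$. The term $j=r$ in (a) gives $l^l(|\xi|/l)^{l/r}\le C^l(l^l+b_l)$, with $C\ge1$. For $C_2=(2C)^r$ it follows that
\begin{equation}\label{E:bl}
b_l\ge l^l\qquad\text{if }1\le l\le|\xi|/C_2 .
\end{equation}

Suppose that $k\le|\xi|/C_2$. Then \eqref{E:symb} and \eqref{E:bl} show that the term $k^k\|f\|$ can be dropped from all three expressions in (a). This gives the claim.

Suppose that $k>|\xi|/C_2$. We show that all three expressions in (b) are $\asymp_k|\xi|^k$. By \eqref{E:symb}, only the lower bound for $b_k$ needs proof. By H\"older's inequality, $b_l^{1/l}$ is non-decreasing. If $|\xi|\ge C_2$, then \eqref{E:bl} with $l=\lfloor|\xi|/C_2\rfloor$ gives $b_k^{1/k}\ge|\xi|/(2C_2)$. For the finitely many remaining $\xi$ we have $b_1\ge c$, because only constants are annihilated by all the $X_i$.

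The last assertion follows by orthogonality of the Peter--Weyl decomposition.
\end{proof}

\section{Subelliptic Gevrey classes on compact Lie groups}\label{S:G}

For a non-negative self-adjoint operator $D$, the inequalities $t^k/M_k\le\Theta(t)\le\sum_lt^l/M_l$ give
\begin{equation}\label{E:pow}
\|D^ku\|\le B^{-k}M_k\|\Theta(BD)u\|,\qquad\Big\|\Theta\Big(\frac D{2A}\Big)u\Big\|\le2\sup_k\frac{\|D^ku\|}{A^kM_k}.
\end{equation}
For $M_k=(k!)^s$, the exponential series gives
\begin{equation}\label{E:exp}
2^{-s}e^{st^{1/s}/2}\le\Theta(t)\le e^{st^{1/s}} .
\end{equation}
For a matrix $u$ and $f(x)=\Tr(\xi(x)u)$ we have $\|Pf\|=d_\xi^{-1/2}\|\sigma_P(\xi)u\|_\HS$. So Theorem \ref{T:est}(b) can be read as a statement about symbols acting on matrices.

\begin{proof}[Proof of Theorem \ref{T:M}]
For a $d_\xi\times d_\xi$ matrix $u$ put
$$p_A(u)=\sup_I\frac{\|\sigma_{X_I}(\xi)u\|_\HS}{A^{|I|}M_{|I|}} .$$
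By \eqref{E:pow} and Theorem \ref{T:est}(b),
\begin{equation}\label{E:pW}
\|W_{1/(2A)}u\|_\HS\le2\sqrt m\,p_A(u),\qquad p_{C/B}(u)\le\|W_Bu\|_\HS .
\end{equation}
Let $\mu\ge1$ be an integer. The operator $(1-\mathcal L_G)^\mu$ is a linear combination of products $X_I$ with $|I|\le2r\mu$. Also $M_{k+i}\le H^{i(k+i)}M_k$. So the second inequality in \eqref{E:pW} improves to
\begin{equation}\label{E:gain}
\langle\xi\rangle^{2\mu}p_{C_\mu/B}(u)\le C_{\mu,B}\|W_Bu\|_\HS ,
\end{equation}
with $C_\mu$ independent of $B$. In particular, $\phi$ is smooth whenever $W_B\widehat\phi$ is bounded. The Plancherel and inversion formulae give
$$\sup_\xi p_A(\widehat\phi(\xi))\le\|\phi\|_A\le\sum_\xi d_\xi^{3/2}p_A(\widehat\phi(\xi)).$$
Finally, $\sum_\xi d_\xi^2\langle\xi\rangle^{-2\mu}<\infty$ for $2\mu>\dim G$, see \cite[Lemma 3.1]{DR1}. Consider the three families of norms
\begin{equation}\label{E:scales}
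\|\phi\|_{1/B},\qquad\sup_\xi\|W_B\widehat\phi(\xi)\|_\HS,\qquad\Big(\sum_\xi d_\xi\|W_B\widehat\phi(\xi)\|_\HS^2\Big)^{1/2}.
\end{equation}
The above inequalities show that, for some fixed $c>0$, each of them with parameter $cB$ is bounded by a multiple of any other with parameter $B$. This proves both the Roumieu and the Beurling case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:G}]
The equivalence of (i) and (ii) follows from Theorem \ref{T:M} and \eqref{E:exp}.

Write $u=\widehat\phi(\xi)$. The two conditions below are required for all $j$, $\xi$ and $k\ge0$, for some $A$ in case (R) and for every $A$ in case (B). By \eqref{E:pow}, \eqref{E:exp} and Theorem \ref{T:est}(b), condition (ii) is equivalent to
\begin{equation}\label{E:star}
\min(k,|\xi|)^{k(1-1/j)}\|\sigma_{L_j}^{k/(2j)}u\|_\HS\le C_AA^kk^{sk}.
\end{equation}
By \eqref{E:pow} and \eqref{E:exp}, with $s_j/j$ in place of $s$, condition (iii) is equivalent to
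\begin{equation}\label{E:star2}
\|\sigma_{L_j}^{k/(2j)}u\|_\HS\le C_AA^kk^{ks_j/j}.
\end{equation}

Assume \eqref{E:star}. For $k\le|\xi|$ it implies \eqref{E:star2}, since $s-1+1/j\le s_j/j$. For $k>|\xi|$, its case $j=r$ and \eqref{E:symb} give $|\xi|^k\|u\|_\HS\le C_A(CA)^kk^{sk}$. Also $\|u\|_\HS\le C_A$. Hence
$$\|\sigma_{L_j}^{k/(2j)}u\|_\HS\le(C|\xi|)^{k/j}\|u\|_\HS\le C_A(CA)^{k/j}k^{sk/j}.$$
Since $s\le s_j$, we obtain \eqref{E:star2}.

Conversely, assume \eqref{E:star2}. If $s\ge1$, then $s_j/j=s-1+1/j$, and \eqref{E:star} follows. If $s<1$, we take $j=r$ and replace $k$ by $rk$. This gives $|\xi|^k\|u\|_\HS\le C_A(CA^r)^kk^{sk}$, which implies \eqref{E:star} by \eqref{E:symb}.
\end{proof}

\section{Ultradistributions}

\begin{proof}[Proof of Theorem \ref{T:dual}]
Let $\mathcal H_B$ be the Hilbert space defined by the third norm in \eqref{E:scales}. By the proof of Theorem \ref{T:M}, the Roumieu and Beurling classes are, topologically, the inductive and projective limits of the $\mathcal H_B$. Complex conjugation is continuous on both classes, and Fourier series converge in each $\mathcal H_B$. Thus a continuous functional $v$ is determined by $\widehat v$, through
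$$v(\overline\phi)=\sum_\xi d_\xi\Tr\big(\widehat v(\xi)\widehat\phi(\xi)^*\big).$$
For an arbitrary matrix sequence $\widehat v$, this expression is bounded in the norm of $\mathcal H_B$ exactly when
\begin{equation}\label{E:dual}
\sum_\xi d_\xi\|W_B(\xi)^{-1}\widehat v(\xi)\|_\HS^2<\infty .
\end{equation}
So the dual is described by \eqref{E:dual}, for every $B$ in the Roumieu case and for some $B$ in the Beurling case.

Condition \eqref{E:dual} implies that $W_B^{-1}\widehat v$ is bounded. Conversely, fix $\mu>\frac12\dim G$. By \eqref{E:pW} and \eqref{E:gain}, there is $c>0$ independent of $B$ such that
$$\|W_B^{-1}W_{cB}\|_{op}=\|W_{cB}W_B^{-1}\|_{op}\le C_B\langle\xi\rangle^{-2\mu}.$$
Hence boundedness of $W_{cB}^{-1}\widehat v$ implies \eqref{E:dual}.
\end{proof}

\section{Comparison of the Gevrey classes}\label{S:sharp}

We use the existence of privileged coordinates \cite[Section 4]{Be} in the following form. Let $x_0$ be a point where $V_{r-1}$ does not span the tangent space, with $V_0=0$. There are coordinates $t_1,\dots,t_n$ centred at $x_0$, and integers $1\le w_1\le\dots\le w_n=r$, with this property: for each $Y\in V_j$ and each $e$, we have $Yt_e=O(\eps^{w_e-j})$ on the box $\{|t_1|\le\eps^{w_1},\dots,|t_n|\le\eps^{w_n}\}$ as $\eps\to0$.

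\begin{proof}[Proof of Theorem \ref{T:sharp}]
By the bracket condition and the Sobolev embedding, we may use $L^2$-norms in the definition of $\gamma_{s,\X}$. Then (a) follows from Theorem \ref{T:est}(a), \eqref{E:pow} and \eqref{E:exp}.

``If'' parts. In (b) this is Theorem \ref{T:loc}, and in (c) it follows from (a).

``Only if'' parts. Fix a non-zero bump function $\psi$ supported in $[-1,1]^n$. Let $g$ be the multiple of $\psi(t_1/\eps^{w_1},\dots,t_n/\eps^{w_n})$ with $\|g\|=1$. Then
\begin{equation}\label{E:bump}
(L_jg,g)\le C\eps^{-2j},\qquad(Lg,g)\le C\eps^{-2}.
\end{equation}
Choose a letter $Y$ with $Yt_n(x_0)\ne0$. For $\theta=C\eps^r$, with $C$ large and $\eps$ small, the supports of $g$ and $e^{\theta Y}g$ are disjoint. Let $u$ be smooth, with $\|u\|\le1$ and $\|u-g\|\le1/4$. Then
$$\sqrt2-\tfrac12\le\|(e^{\theta Y}-1)u\|\le\tfrac25+2\big\|1_{[2/5,\infty)}(\theta|Y|)u\big\|.$$
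Hence $\|Y^lu\|\ge\frac14(c\eps^{-r})^l$ for all $l$.

Now let $\mathcal E$ be a Banach space which is continuously embedded in $L^2$ and contained in $\gamma_\sigma$. It is the union of the closed, convex, symmetric sets
$$\{v\in\mathcal E:\ \|Y^lv\|\le K^{l+1}(l!)^\sigma\text{ for all }l\},\qquad K=1,2,\dots$$
By Baire's theorem, $\|Y^lv\|\le C^{l+1}(l!)^\sigma\|v\|_{\mathcal E}$ for all $v\in\mathcal E$. Optimising in $l$ with \eqref{E:exp}, we find that every $u\in\mathcal E$ as above satisfies
\begin{equation}\label{E:low}
\|u\|_{\mathcal E}\ge c\exp(c\,\eps^{-r/\sigma}).
\end{equation}

For (b), put $R=\eps^{-r/s_r}$ and $\delta=R^{1-s}$. Then $(\delta/\eps)^r=R$, so \eqref{E:bump} gives $(\Delta_\delta g,g)\le CR^2$. Thus $u=1_{[0,16CR^2]}(\Delta_\delta)g$ satisfies $\|u-g\|\le1/4$. For $|I|=l\ge1$, apply Lemma \ref{L:ell} with $N=2\lceil l/2\rceil$ and $\lambda$ a large fixed multiple of $\max(R,l)$. We get
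$$\|X_Iu\|\le C^l\delta^{-l}\max(R,l)^l\le C^l\max(R,l)^{sl}\le e^{sR}A^l(l!)^s,$$
with $A$ independent of $\eps$. Let $\mathcal E\subset\gamma_{s,\X}$ be the Banach space with norm $\sup_I\|X_Iv\|A^{-|I|}(|I|!)^{-s}$. If $\gamma_{s,\X}\subset\gamma_\sigma$, then \eqref{E:low} gives $\eps^{-r/\sigma}\le C\eps^{-r/s_r}$ as $\eps\to0$. Therefore $\sigma\ge s_r$.

For (c), let $\mathcal E$ be the domain of $e^{L^{1/(2s)}}$. Its elements are smooth by the subelliptic regularity of $L$ \cite{Ho}, so $\mathcal E\subset\gamma_{s,L}$. The function $u=1_{[0,16C\eps^{-2}]}(L)g$ satisfies $\|u-g\|\le1/4$ and $\|u\|_{\mathcal E}\le\exp(C\eps^{-1/s})$. By \eqref{E:low}, the inclusion $\gamma_{s,L}\subset\gamma_\sigma$ forces $\sigma\ge rs$. On the other hand $\gamma_{s,\X}\subset\gamma_{s_r}$, and $s_r=rs-(r-1)$. So the two spaces differ if $r\ge2$.
\end{proof}

\begin{rem}\label{R:su2}
In the arXiv version of \cite{FRT}, the equality $\gamma_{s,\X}=\gamma_{s,L}$ on ${\rm SU}(2)$ is deduced from a bound $C^{|I|}$ for the Riesz transforms $X_IL^{-|I|/2}$. That bound cannot hold. In the representation of spin $\ell$, let $\sigma_{X_1}=iJ_1$ and $\sigma_{X_2}=iJ_2$, with the usual angular momentum matrices. A unit highest weight vector $v$ satisfies
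$$\sigma_Lv=\ell v,\qquad\|(J_1-iJ_2)^kv\|^2=\frac{k!\,(2\ell)!}{(2\ell-k)!}.$$
Expanding the power into $2^k$ products and letting $\ell\to\infty$, we get
$$\max_{|I|=k}\|X_IL^{-k/2}\|_{op}\ge2^{-k/2}\sqrt{k!}$$
on functions of mean zero. This is the true growth, up to a factor $C^k$. Indeed, for any system of step two on a compact group, Theorem \ref{T:est}(b) with $k=1$ gives $\sigma_L(\xi)\ge c|\xi|$. The same theorem for general $k$ then gives $\|X_IL^{-k/2}\|_{op}\le C^k\sqrt{k!}$.
\end{rem}

\end{document}
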